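\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hopf}{\mathbf{Hopf}_{K,coc}}
\newcommand{\GG}{\mathfrak G}
\newcommand{\II}{\mathfrak I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Gl}{\mathcal G}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\soc}{soc}

\begin{document}

\title{Cocommutative Hopf algebras are groups with a Galois action}
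\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structure theorem for all cocommutative Hopf algebras over an arbitrary field $K$. We construct an extension $\GG$ of the absolute Galois group of $K$, and show that these Hopf algebras form a category equivalent to that of the abstract groups with a $\GG$-action satisfying one explicit identity. Hopf subalgebras correspond to stable subgroups, and their images, joins and commutators are those of group theory. The torsion part of a Hopf algebra is determined by the action of the inertia subgroup of $\GG$.
\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems turn cocommutative Hopf algebras into more elementary objects. By the theorem of Cartier, Gabriel, Kostant, Milnor and Moore, over an algebraically closed field $K$ of characteristic zero each of them is a smash product $U(\mathfrak g)\rtimes K[G]$ \cite{MM,Sweedler}. By Galois descent, over any field $K$, those which become group algebras over the separable closure $K_s$ amount to groups with a continuous action of $\Gal(K_s/K)$. In positive characteristic one also has restricted Lie algebras for the primitively generated case, and Dieudonn\'e theory for the commutative case (see \cite{Demazure}, and \cite{KM} for recent work). A general object of the category $\Hopf$ of cocommutative Hopf $K$-algebras is covered by none of these theories.

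Nevertheless, $\Hopf$ behaves much like the category of groups. M.~Gran, G.~Kadjo and J.~Vercruysse \cite{GKV} used the smash product decomposition to show that it is semi-abelian in characteristic zero, and to find a torsion theory in it. M.~Gran, F.~Sterck and J.~Vercruysse \cite{GSV} proved it to be semi-abelian over any field, by means of a theorem of K.~Newman \cite{Newman}. There are now analogues in other monoidal categories \cite{Forsman,SZ}. Theorems of group theory have since been carried over to Hopf algebras individually, or in so far as they follow from categorical axioms \cite{NS,Sciandra}.

In this article we account for the resemblance by extending the Galois-theoretic description to \emph{all} cocommutative Hopf algebras, over \emph{every} field. We replace $K_s$ by a local $K$-algebra $R$ with many nilpotent elements, which we call a \emph{Frobenius closure} of $K$ (Section \ref{closure}). Its automorphism group $\GG=\Aut_K(R)$ maps onto $\Gal(K_s/K)$, and acts on the group $\Gamma(H)$ of grouplike elements of $H\ot R$. Our main result (Theorem \ref{main}) is that $\Gamma$ is an equivalence between $\Hopf$ and the category of $\GG$-groups with the following property: for each element $\gamma$ there is a finite set $W\subset R$ such that, for $\rho,\sigma,\tau\in\GG$,
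\begin{equation}\label{star}\tag{$*$}
\left.\begin{array}{c}\rho a=\sigma a-a+\tau a\\ (\sigma a-a)(\tau b-b)=0\end{array}\right\}\ \text{for all } a,b\in W
\quad\Longrightarrow\quad \rho(\gamma)=\sigma(\gamma)\,\gamma^{-1}\,\tau(\gamma).
\end{equation}
No topology, filtration or linear structure is given on these groups, and the morphisms are all the equivariant homomorphisms. The field may be imperfect, and the Hopf algebras need not be commutative, pointed or finitely generated. The group $\GG$ is large, so that this is a structure theorem and not a classification by invariants.

Condition \eqref{star} passes to stable subgroups. Hence every $\GG$-stable abstract subgroup of $\Gamma(H)$ comes from a unique Hopf subalgebra of $H$ (Theorem \ref{galois}). It follows that a universal statement about joins, intersections and commutators holds in $\Hopf$ if and only if it holds for groups (Corollary \ref{transfer}). The semi-abelian axioms alone do not give this. In Section \ref{torsion} we recover the semi-abelianness of $\Hopf$ without the decomposition theorem or Newman's theorem, and identify the torsion theory of \cite{GKV} with the one defined by inertia. We end with a description of split extension classifiers over any field, which was asked for in \cite[Section 3]{GSV}.

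Several ideas come from earlier work. The construction of $R$ follows the methods of R.~Fra\"iss\'e \cite{Fraisse} and of G.~Higman, B.~H.~Neumann and H.~Neumann \cite{HNN}; the link between Gorenstein rings and existential closedness appears in work of H.~Schoutens \cite{Schoutens}. Automorphisms of non-reduced rings have been used for descent along inseparable extensions, see \cite{Battiston}. The closest precedent we know for the theorem itself is M.~Rovinsky's study of motives through representations of the automorphism group of a universal domain \cite{Rovinsky,JR}, where there are no nilpotents. The heart of our proof, in Section \ref{leftexact}, derives gluing conditions in the style of M.~Schlessinger \cite{Schlessinger} from \eqref{star}, using a variant of the connected sum of local rings \cite{AAM}.

\section{Preliminaries}

\subsection{Semi-abelian categories}
A category is \emph{semi-abelian} \cite{JMT} if it is pointed, Barr-exact and protomodular, and has binary coproducts. For a group $\GG$, a \emph{$\GG$-group} is a group on which $\GG$ acts by automorphisms. The $\GG$-groups form a semi-abelian variety. A full subcategory closed under finite products, subobjects and quotients has the same finite limits and quotients as the variety, so it is again pointed, Barr-exact and protomodular.

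A \emph{torsion theory} \cite{BG} is a pair $(\mathbf T,\mathbf F)$ of full replete subcategories such that all morphisms from $\mathbf T$ to $\mathbf F$ vanish, and each object has a normal subobject in $\mathbf T$ with quotient in $\mathbf F$. It is \emph{hereditary} if $\mathbf T$ is closed under subobjects.

\subsection{The category $\Hopf$ and the functor of points}
Throughout, $K$ is any field. A \emph{finite algebra} is a finite-dimensional commutative $K$-algebra. For a cocommutative coalgebra $C$ and a commutative algebra $B$, let $\Gl(C\ot B)$ be the set of grouplike elements of the $B$-coalgebra $C\ot B$. If $C$ is finite-dimensional, this is the set of algebra maps $C^*\to B$. If $C$ is a Hopf algebra, it is a subgroup of $(C\ot B)^\times$. We use the following classical result; see \cite[Ch.~I]{Demazure} and \cite{Gabriel}.

\begin{theorem}[Grothendieck, Gabriel]\label{GG}
The assignment $C\mapsto\Gl(C\ot-)$ is an equivalence between cocommutative $K$-coalgebras and those functors from finite algebras to sets which preserve finite limits. Consequently, $\Hopf$ is equivalent to the category of group-valued functors with this property.
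\end{theorem}

\subsection{Frobenius algebras}
We say that a map of commutative algebras $B\to D$ \emph{splits} if it has a $B$-linear retraction. Split maps are injective, are stable under base change and composition, and exhibit $B$ as the equalizer of $D\rightrightarrows D\ot_BD$.

By a \emph{Frobenius algebra} we always mean a finite \emph{local} algebra with simple socle; equivalently, a finite local algebra which is self-injective. The following facts are standard.
\begin{enumerate}
\item[(F1)] A map from a Frobenius algebra to a commutative algebra is injective if it does not vanish on the socle, and then it splits.
\item[(F2)] If $B$ is finite and local, the trivial extension $B\ltimes B^*$ is Frobenius, and $B$ is a retract of it as an algebra.
\item[(F3)] Let $B$ be finite and local, and $B\to\kappa$ a map to a finite field extension of $K$. The local factor of $\kappa\ot B$ at the kernel of $\kappa\ot B\to\kappa$ is faithfully flat over $B$, so it contains $B$. It is Frobenius if $B$ is.
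\end{enumerate}

\section{Every field has a Frobenius closure}\label{closure}

Write $L=K_s$. In a local commutative $L$-algebra every root of a separable polynomial over $K$ lies in $L$. In particular every $K$-automorphism of such an algebra maps $L$ onto itself.

\begin{definition}
A \emph{Frobenius closure} of $K$ is a commutative $L$-algebra $R$ such that:
\begin{enumerate}
\item[(C1)] each finite subset of $R$ lies in a Frobenius $L$-subalgebra;
\item[(C2)] each finite local $L$-algebra embeds in $R$;
\item[(C3)] each $K$-algebra isomorphism between Frobenius $L$-subalgebras of $R$ extends to an automorphism of $R$.
\end{enumerate}
\end{definition}

\begin{theorem}
Every field has a Frobenius closure.
\end{theorem}

\begin{proof}
In this proof, finiteness and duals refer to $L$. Since $L$ is separably closed, a tensor product of two finite local algebras over a third one is local. Call an $L$-algebra $S$ \emph{tame} if each finite subset lies in a finite local subalgebra $B$ such that $B\to S$ splits. Given a tame $S$ and a group $G$ acting on it by $K$-automorphisms, we enlarge the pair $(S,G)$ in two ways.

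(a) Put $S'=S\ltimes\bigoplus_B S\ot_BB^*$, where $B$ runs over the finite subalgebras of $S$. The action of $G$ extends by transport of structure. If $B\to S$ splits, then $S'$ contains the Frobenius algebra $B\ltimes B^*$. Thus each finite subset of $S$ lies in a Frobenius subalgebra of $S'$.

A finite subset of $S'$ lies in the image of $D\ltimes\bigoplus_{i=1}^n D\ot_{B_i}B_i^*$, where $D\subset S$ is finite, contains the $B_i$, and admits a $D$-linear retraction $\pi\colon S\to D$. Using $\pi$ on $S$, $\pi\ot1$ on these $n$ summands and $0$ on the others, we obtain a linear retraction of $S'$ onto this finite algebra. Hence $S'$ is tame.

(b) Let $\Theta$ be the set of $K$-algebra isomorphisms $\theta\colon A_\theta\to A'_\theta$ between Frobenius subalgebras of $S$. Let $G'$ be the free product of $G$ with the free group on symbols $t_\theta$, for $\theta\in\Theta$. Let $S'$ be the commutative $K$-algebra generated by symbols $[g,s]$, for $g\in G'$ and $s\in S$, subject to the conditions that each $s\mapsto[g,s]$ be a $K$-algebra map and that
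\[
[gh,s]=[g,hs]\quad(h\in G),\qquad [gt_\theta,a]=[g,\theta a]\quad(a\in A_\theta).
\]
The group $G'$ acts by left translation. The map $s\mapsto[1,s]$ is $G$-equivariant, and $t_\theta[1,a]=[1,\theta a]$.

The graph with vertex set $G'/G$, and with an edge from $gG$ to $gt_\theta G$ for each $(g,\theta)$, is a tree \cite{Serre}. The algebra $S'$ is obtained by placing a copy $S_v$ of $S$ at each vertex $v$, and amalgamating along a Frobenius algebra at each edge. For a subtree $T$ let $S_T$ be the corresponding amalgam. Adding a leaf $v$ replaces $S_T$ by $S_T\ot_AS_v$ with $A$ Frobenius, and $S_T\to S_T\ot_AS_v$ splits by (F1). Composing these retractions, transfinitely, we see that $S_T\to S'$ splits. In particular $S\subset S'$.

Let $T$ be finite. Choose finite local subalgebras $B_v\subset S_v$ with split inclusions, containing the algebras of the edges of $T$ at $v$. Their amalgam $B_T$ is finite and local, because the edges identify all the copies of $L$. The retractions $S_v\to B_v$ are linear over the edge algebras, so their tensor product is a $B_T$-linear retraction $S_T\to B_T$. Every finite subset of $S'$ lies in some $B_T$. Hence $S'$ is tame.

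Now start with $G=1$ and with the tensor product of a set of representatives of the finite local $L$-algebras, which is tame. Apply (a) and (b) alternately, countably many times. The union satisfies (C1), (C2) and (C3).
\end{proof}

From now on we fix a Frobenius closure $R$; any choice will do. It is local, and its maximal ideal $\mm$ is nil. We put $\GG=\Aut_K(R)$ and call $\II=\Aut_L(R)$ the \emph{inertia group}. By (C3) we have $\GG/\II\cong\Gal(L/K)$. Finiteness refers to $K$ again.

\begin{lemma}\label{R}
The algebra $R$ has the following properties.
\begin{enumerate}
\item[\rm(R1)] Each finite subset of $R$ lies in a Frobenius $K$-subalgebra.
\item[\rm(R2)] If $A$ is Frobenius, $\GG$ acts transitively on the embeddings $A\to R$.
\item[\rm(R3)] If $A\subset B$, with $A$ Frobenius and $B$ finite and local, every embedding $A\to R$ extends to an embedding $B\to R$.
\end{enumerate}
\end{lemma}

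\begin{proof}
Let $B$ be finite and local, and $\kappa$ its largest subfield separable over $K$. Choose an embedding $\kappa\to L$ and put $B_L=B\ot_\kappa L$. The residue field of $B$ is purely inseparable over $\kappa$. So $B_L$ is local, with maximal ideal $\mm_B\ot_\kappa L$ and socle $\soc(B)\ot_\kappa L$, and it is Frobenius if and only if $B$ is.

For (R1), take a Frobenius $L$-subalgebra containing the given set, and an $L$-basis of it containing $1$. The span of this basis over a sufficiently large finite subextension of $L/K$ is as required.

For (R2), let $\varphi,\psi$ be embeddings of $A$, and choose $g\in\Gal(L/K)$ with $g\varphi=\psi$ on $\kappa$. The $L$-linear extensions of $\varphi$ and $\psi$ are injective by (F1). Thus $\varphi(a)\lambda\mapsto\psi(a)g(\lambda)$ defines an isomorphism between Frobenius $L$-subalgebras, and (C3) applies.

For (R3), embed $B\subset B_L$ in $R$ by (C2), and adjust the embedding by (R2).
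\end{proof}

\begin{remark}\label{subfield}
By (R3) every finite field extension $K'$ of $K$ embeds in $R$. Once it is embedded, (R1)--(R3) hold over $K'$, with $\Aut_{K'}(R)$ in place of $\GG$. Up to the end of Section \ref{leftexact} we use only (R1)--(R3), so all results may be applied over such a field $K'$.
\end{remark}

For a finite algebra $B$, let $X(B)$ be the $\GG$-set of algebra maps $B\to R$. We call its elements the \emph{points} of $B$.

\begin{lemma}\label{points}
The points of a finite algebra separate its elements. If a map $B\to D$ of finite algebras splits, then $X(D)\to X(B)$ is surjective.
\end{lemma}

\begin{proof}
Each local factor of a finite algebra embeds in $R$, which proves the first claim. A point of $B$ takes its values in a Frobenius algebra $A\subset R$, and $A\to A\ot_BD$ is injective. By (F1), $A$ embeds in some local factor of $A\ot_BD$. Apply (R3) to this factor.
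\end{proof}

\section{The functor of affine maps into a formal $\GG$-group is left exact}\label{leftexact}

\begin{definition}
A $\GG$-group $N$ is \emph{formal} if for each $\gamma\in N$ there is a finite set $W\subset R$, called a \emph{support} of $\gamma$, for which \eqref{star} holds.
\end{definition}

Taking $\sigma=\tau=1$ shows that an automorphism which fixes $W$ pointwise fixes $\gamma$. A finite set containing a support is again a support. So formal $\GG$-groups are closed under finite products, stable subgroups and quotients.

\begin{example}\label{units}
For any associative $K$-algebra $E$, the $\GG$-group $(E\ot R)^\times$ is formal. Indeed, let $u=\sum e_i\ot a_i$ be a unit and $W=\{a_i\}$. Under the hypothesis of \eqref{star} we have $\sigma u=u+x$, $\tau u=u+y$ and $\rho u=u+x+y$, with $x(E\ot R)y=0$. Therefore $(u+x)u^{-1}(u+y)=u+x+y$.
\end{example}

In the rest of this section $N$ is a fixed formal $\GG$-group.

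\subsection{Squares and affine maps}
Let $B$ be a finite algebra. Two linear maps $d,e$ with values in $R$ are \emph{orthogonal}, written $d\perp e$, if every value of $d$ annihilates every value of $e$. A \emph{square} in $X(B)$ is a quadruple of points $(\varphi,\varphi+d,\varphi+e,\varphi+d+e)$ with $d\perp e$. A map $q$ from $X(B)$ to a group is \emph{affine} if
\begin{equation}\label{affine}
q(\varphi+d+e)=q(\varphi+d)\,q(\varphi)^{-1}q(\varphi+e)
\end{equation}
for all squares. The roles of $d$ and $e$ can be exchanged, and any vertex of a square can be taken as the first one. If $d$ takes a value outside $\mm$, then $e=0$ and \eqref{affine} is trivial. So only those squares matter whose vertices are congruent modulo $\mm$. We put
\[
F(B)=\{\text{$\GG$-equivariant affine maps } X(B)\to N\}.
\]
This is a covariant functor of $B$. Our aim is to show that Theorem \ref{GG} applies to it.

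\begin{lemma}\label{translate}
Let $B$ be finite and local, $\Phi\subset X(B)$ a finite non-empty set of points congruent modulo $\mm$, and $W\subset\mm$ a finite set. There is a linear map $d\colon B\to\mm$ with $d(B)W=0$, such that $\varphi+d$ is an embedding of algebras for all $\varphi\in\Phi$.
\end{lemma}

\begin{proof}
Choose a Frobenius algebra $A\subset R$ containing $W$ and all $\varphi(B)$. Let $\kappa$ be its residue field, $\bar\varphi\colon B\to\kappa$ the common reduction of the $\varphi$, and $D$ the local factor of $\kappa\ot B$ given by (F3). The finite local algebra $A\times_\kappa D$ contains $A$ through $a\mapsto(a,\bar a\ot1)$. Embed it in $R$ over $A$, and put $d(b)=(0,1\ot b-\bar\varphi(b)\ot1)$. Then $d(B)\mm_A=0$, and $(\varphi+d)(b)=(\varphi(b),1\ot b)$ defines an injective algebra map.
\end{proof}

The next lemma shows that the action of automorphisms already determines an action of non-injective homomorphisms.

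\begin{lemma}\label{extend}
\begin{enumerate}[\rm(i)]
\item If $B$ is finite and local, an affine map on $X(B)$ is determined by its values on embeddings.
\item If a Frobenius algebra $A\subset R$ contains a support of $\gamma\in N$, there is $q\in F(A)$ with $q(\sigma|_A)=\sigma\gamma$ for all $\sigma\in\GG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi$ be as in Lemma \ref{translate}. Call a pair of linear maps $d,e\colon B\to\mm$ \emph{adapted} to $\Phi$ if $d\perp e$, both are orthogonal to all differences of elements of $\Phi$, and $\varphi+d$, $\varphi+e$, $\varphi+d+e$ are embeddings for all $\varphi\in\Phi$. Such a pair exists: apply Lemma \ref{translate} to $\Phi$ to get $d$, and then to $\Phi\cup(\Phi+d)$ to get $e$. So every point is a vertex of a square whose other vertices are embeddings, which proves (i).

For (ii), the formula $q_0(\sigma|_A)=\sigma\gamma$ defines a map on all embeddings of $A$, by (R2). It satisfies \eqref{affine} on squares of embeddings: write the vertices as $\sigma_i|_A$, with $0\le i\le3$, and apply \eqref{star} to the $\sigma_0^{-1}\sigma_i$. For $(d,e)$ adapted to $\Phi$ and $\varphi\in\Phi$, put
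\[
q_{d,e}(\varphi)=q_0(\varphi+d)\,t,\qquad t=q_0(\varphi+d+e)^{-1}q_0(\varphi+e).
\]
The square $(\varphi+e,\varphi'+e,\varphi+d+e,\varphi'+d+e)$ shows that $t$ does not depend on $\varphi\in\Phi$. Adding $d$ turns a square in $\Phi$ into a square of embeddings, so $q_{d,e}$ satisfies \eqref{affine} on the squares in $\Phi$. Moreover $q_{d,e}(\varphi)=q_0(\varphi)$ when $\varphi$ is an embedding.

Suppose that $(d,e)$ and $(d',e')$ are both adapted to $\{\varphi\}$. Choose $(d'',e'')$ adapted to the set of vertices of the two resulting squares. The two properties just proved give
\[
q_{d,e}(\varphi)=q_{d'',e''}(\varphi)=q_{d',e'}(\varphi).
\]
Hence the maps $q_{d,e}$ fit together to an affine map $q$ extending $q_0$. It is equivariant by (i).
\end{proof}

\subsection{Left exactness on augmented algebras}
A finite local algebra is \emph{augmented} if it has the form $B=K\oplus\mm_B$. In this subsection we identify its points with the multiplicative linear maps $\mm_B\to\mm$. The augmentation is then the point $0$. If $\varphi\perp\psi$ are points, so is $\varphi+\psi$, and $(0,\varphi,\psi,\varphi+\psi)$ is a square. A map $q\colon X(B)\to N$ is \emph{additive} if
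\[
q(\varphi+\psi)=q(\varphi)q(\psi)\qquad\text{whenever }\varphi\perp\psi .
\]
This forces $q(0)=1$, and forces $q(\varphi)$ and $q(\psi)$ to commute. Let $F^0(B)$ be the set of equivariant additive maps.

\begin{lemma}\label{lift}
Let $A\subset A'$ be augmented algebras, with $A$ Frobenius. Two orthogonal points of $A$ extend to orthogonal points of $A'$.
\end{lemma}

\begin{proof}
Let $s$ span the socle of $A$. As $s\notin s\mm_{A'}$, there is a linear form $t$ on $A'$ with $t(s)=1$ and $t(s\mm_{A'})=0$. The pairing $t(ab)$ is non-degenerate on $A$. So the equations $t(\pi(x)a)=t(xa)$, for $a\in A$, define an $A$-linear retraction $\pi\colon A'\to A$. Taking $a=s$ shows that $\pi(\mm_{A'})\subset\mm_A$. Therefore $\pi\times\pi$ splits $A\times_KA\to A'\times_KA'$. A pair of orthogonal points of $A$ is the same as a point of $A\times_KA$, and Lemma \ref{points} applies.
\end{proof}

\begin{lemma}\label{commute}
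Let $q\in F^0(B)$ and $q'\in F^0(B')$. If $\varphi\in X(B)$ and $\psi\in X(B')$ are orthogonal, then $q(\varphi)$ and $q'(\psi)$ commute. In particular $F^0(B)$ is a group under pointwise multiplication.
\end{lemma}

\begin{proof}
Applying (F2) to $B\times_KB'$, we find an augmented Frobenius algebra $A$ having both $B$ and $B'$ as retracts. Push $q,q'$ forward to $A$, and extend $\varphi,\psi$ through the retractions. We may thus assume that $B=B'=A\subset R$. Let $\gamma,\gamma'$ be the values of $q,q'$ at the inclusion.

Choose a Frobenius algebra $A'\subset R$ containing $A$ and a support of $\gamma\gamma'$. By (F3) and (R3) we can enlarge $A'$ so that it contains a field $K'$ mapping onto its residue field. Then $A\ot K'\subset A'$ by (F1). By Lemma \ref{lift} over $K'$, the points $\varphi,\psi$ extend to orthogonal $K'$-linear points $\varphi',\psi'$ of $A'$. Lemma \ref{translate} over $K'$ gives a point $\chi'$ orthogonal to both, such that
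\[
(\chi',\ \chi'+\varphi',\ \chi'+\psi',\ \chi'+\varphi'+\psi')
\]
is a square of embeddings. Let $\sigma_0,\dots,\sigma_3\in\GG$ induce its vertices. By \eqref{star},
\[
\sigma_3(\gamma\gamma')=\sigma_2(\gamma\gamma')\,\sigma_0(\gamma\gamma')^{-1}\sigma_1(\gamma\gamma').
\]
Let $x,y,z$ be the values of $q$ at $\varphi,\psi,\chi'|_A$, and $x',y',z'$ those of $q'$. The elements of each triple commute with one another. By equivariance and additivity the last equation reads
\[
zyx\,y'z'x'=(zy\,y'z')(zz')^{-1}(zx\,z'x')=zy\,y'x\,z'x'.
\]
Hence $xy'=y'x$.
\end{proof}

The following lemma is the connected sum construction mentioned in the introduction.

\begin{lemma}\label{socle}
Let $B$ be augmented, and $0\neq b\in\mm_B$ with $b\mm_B=0$. Let $W\subset\mm$ be finite, and let $\beta\in R$ satisfy $\beta^2=0$ and $\beta W=0$. There is a point $\chi$ of $B$ with $\chi(b)=\beta$ and $\chi(\mm_B)W=0$.
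\end{lemma}

\begin{proof}
Let $A\subset R$ be a Frobenius algebra containing $W$ and $\beta$, and $J$ the ideal of $A$ that they generate. Then $J\beta=0$. In the finite local algebra $D=A\oplus(A/J\ot\mm_B)$ consider $z=\beta-1\ot b$. It annihilates the second summand, so
\[
Dz=\{a\beta-\bar a\ot b\mid a\in A\}.
\]
If $\bar a=0$ then $a\beta=0$; thus $Dz\cap A=0$. Embed $D/Dz$ in $R$ over $A$, and let $\chi(m)$ be the image of $1\ot m$.
\end{proof}

\begin{lemma}\label{glue}
Let $P=B_1\times_{B_0}B_2$ be a pullback of augmented algebras, with $B_1\to B_0$ surjective.
\begin{enumerate}[\rm(i)]
\item An additive map on $X(P)$, equivariant or not, is determined by its values on the images of $X(B_1)$ and $X(B_2)$.
\item The map $F^0(P)\to F^0(B_1)\times_{F^0(B_0)}F^0(B_2)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
By pasting pullbacks we may assume that the kernel of $B_1\to B_0$ is a line $Kb$, so that $b\mm_{B_1}=0$. Write $b$ also for $(b,0)\in P$. Then $b\mm_P=0$ and $P/Kb=B_2$. We identify $X(B_2)$ with the set of points of $P$ vanishing at $b$, and write $\bar\chi\in X(P)$ for the image of $\chi\in X(B_1)$.

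A \emph{complement} of $\varphi\in X(P)$ is a point $\chi\in X(B_1)$ with $\chi\perp\varphi$ and $\chi(b)=-\varphi(b)$. Complements exist by Lemma \ref{socle}. For any additive $q$ we have $q(\varphi)=q(\varphi+\bar\chi)q(\bar\chi)^{-1}$, and $\varphi+\bar\chi\in X(B_2)$. This proves (i), and the injectivity in (ii).

Now let $q_1\in F^0(B_1)$ and $q_2\in F^0(B_2)$ have the same image in $F^0(B_0)$. This means that $q_2(\bar\chi)=q_1(\chi)$ whenever $\chi(b)=0$. Define
\begin{equation}\label{formula}
q(\varphi)=q_2(\varphi+\bar\chi)\,q_1(\chi)^{-1},\qquad\chi\text{ a complement of }\varphi .
\end{equation}

\emph{The right-hand side does not depend on $\chi$.} Let $\chi'$ be another complement. The element $\varphi(b)=-\chi(b)=-\chi'(b)$ annihilates all values of $\varphi$, $\chi$ and $\chi'$. By Lemma \ref{socle} there is a third complement orthogonal to both $\chi$ and $\chi'$, so we may assume $\chi\perp\chi'$. The same lemma gives $\theta\in X(B_1)$, orthogonal to $\varphi,\chi,\chi'$, with $\theta(b)=\varphi(b)$. Then
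\[
q_2(\varphi+\bar\chi+\bar\chi'+\bar\theta)=q_2(\varphi+\bar\chi)\,q_2(\bar\chi'+\bar\theta)=q_2(\varphi+\bar\chi)\,q_1(\chi')\,q_1(\theta).
\]
The left-hand side is symmetric in $\chi$ and $\chi'$, so $q_2(\varphi+\bar\chi)q_1(\chi')=q_2(\varphi+\bar\chi')q_1(\chi)$. Since $q_1(\chi)$ and $q_1(\chi')$ commute, the claim follows. It implies that $q$ is equivariant.

\emph{The map $q$ is additive.} Let $\varphi\perp\psi$. By Lemma \ref{socle} there is a complement $\chi$ of $\varphi$ orthogonal to $\psi$, and then a complement $\theta$ of $\psi$ orthogonal to $\varphi$ and $\chi$. Now $\chi+\theta$ is a complement of $\varphi+\psi$, and
\[
q(\varphi+\psi)=q_2(\varphi+\bar\chi)\,q_2(\psi+\bar\theta)\,q_1(\chi)^{-1}q_1(\theta)^{-1}.
\]
The two middle factors commute by Lemma \ref{commute}, so this is $q(\varphi)q(\psi)$.

\emph{The map $q$ induces $q_1$ and $q_2$.} If $\varphi(b)=0$, take $\chi=0$ in \eqref{formula}. If $\varphi=\bar\theta$, choose the complement $\chi$ orthogonal to $\theta$. Then $q(\varphi)=q_1(\theta+\chi)q_1(\chi)^{-1}=q_1(\theta)$.
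\end{proof}

We call a finite product of augmented algebras \emph{rational}. Subalgebras of rational algebras are rational.

\begin{lemma}\label{augmented}
\begin{enumerate}[\rm(i)]
\item The functor $F^0$ preserves finite limits of augmented algebras.
\item If $B\subset B'$, with $B$ augmented and $B'$ rational, an additive map on $X(B)$ is determined by its values on the image of $X(B')$.
\item Every element of $F^0(B)$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K[\varepsilon]$ be the algebra of dual numbers. Call an inclusion $B\subset B'$ of augmented algebras \emph{elementary} if $B=B'\times_{K[\varepsilon]}K$ for a surjection $B'\to K[\varepsilon]$. The maximal ideal of a proper subalgebra of $B'$ does not map onto $\mm_{B'}/\mm_{B'}^2$. Therefore every inclusion of augmented algebras is a composite of elementary ones.

(i) We have $F^0(K)=1$. By Lemma \ref{glue} it remains to consider the pullback of a map $D\to B'$ along an elementary inclusion $B\subset B'$. This pullback is $D\times_{K[\varepsilon]}K$. If $D\to K[\varepsilon]$ is surjective, apply Lemma \ref{glue} to both $D$ and $B'$. Otherwise $D\to B'$ factors through $B$, and it suffices that $F^0(B)\to F^0(B')$ be injective, which holds by the same lemma.

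(ii) Write $B'=\prod B'_j$ with $B'_j$ augmented. Then $B\subset B'_1\times_K\dots\times_KB'_n$. Apply Lemma \ref{glue}(i) to this iterated pullback, and then to a chain of elementary inclusions.

(iii) Consider a square $(\varphi,\varphi+d,\varphi+e,\varphi+d+e)$. Let $D\subset R$ be the augmented algebra generated by the values of its vertices, and $I,J$ the ideals of $D$ generated by the values of $d$ and of $e$. Form the algebra
\[
P=D\oplus I\oplus J=(D\oplus I)\times_D(D\oplus J),
\]
where $I$ and $J$ keep their multiplications. The sum map $P\to R$ is a point, as $IJ=0$. The algebra maps $(\varphi,0,0)$, $(\varphi,d,0)$, $(\varphi,0,e)$, $(\varphi,d,e)$ from $B$ to $P$ send $q\in F^0(B)$ to elements $q_0,q_1,q_2,q_3$ of the group $F^0(P)$. The equation $q_3=q_1q_0^{-1}q_2$ holds trivially in $F^0(D\oplus I)$ and in $F^0(D\oplus J)$, hence in $F^0(P)$. Evaluating it at the sum map gives \eqref{affine}.
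\end{proof}

\subsection{Left exactness on all finite algebras}

\begin{theorem}\label{lex}
For every finite algebra $B$, the set $F(B)$ is a group under pointwise multiplication. The functor $F$ preserves finite limits.
\end{theorem}

\begin{proof}
The set $X(B\times B')$ is the disjoint union of $X(B)$ and $X(B')$, and points congruent modulo $\mm$ lie in the same part. Thus $F$ preserves finite products.

Let $B$ be augmented. If $q\in F(B)$, then $q(0)$ lies in the fixed subgroup $N^\GG$, and $q(0)^{-1}q$ is additive. Together with Lemma \ref{augmented}(iii) this gives a natural bijection $F(B)\cong N^\GG\times F^0(B)$. Since $N^\GG$ normalizes $F^0(B)$, it also shows that $F(B)$ is a group.

By Lemma \ref{augmented}(i), $F^0$ is a filtered colimit of functors $\Hom(D_i,-)$ with $D_i$ augmented. For a finite set $Y$ and $B$ augmented we have $\Hom(D_i^Y,B)=Y\times\Hom(D_i,B)$. So $F$ is the filtered colimit of the functors $\Hom(D_i^Y,-)$, with $Y\subset N^\GG$ finite, first on augmented algebras and then, by products, on rational algebras. Hence $F$ preserves equalizers of rational algebras.

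In general, let $B$ be the equalizer of $B'\rightrightarrows B''$. Choose a finite extension $K'\subset R$ of $K$ such that $B'\ot K'$ and $B''\ot K'$ are rational over $K'$. Let $F'$ be the functor attached to $K'$ and to the formal $\Aut_{K'}(R)$-group $N$ (Remark \ref{subfield}). The $K$-algebra $B$ and the $K'$-algebra $B\ot K'$ have the same points and the same squares. So $F(B)$ is the set of $\GG$-equivariant elements of $F'(B\ot K')$, and is a subgroup of it. This applies to every finite algebra $B$.

Let $q'\in F(B')$ have equal images in $F(B'')$. By the rational case it comes from a unique $q\in F'(B\ot K')$, and it remains to see that $q$ is $\GG$-equivariant. For $\sigma\in\GG$, the map $\varphi\mapsto\sigma^{-1}q(\sigma\varphi)$ is affine, and agrees with $q$ on the image of $X(B')$. This image contains the augmentation of each local factor of $B\ot K'$. On such a factor, divide both maps on the left by their common value at the augmentation. They become additive, and so they coincide by Lemma \ref{augmented}(ii) over $K'$.
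\end{proof}

\section{The category $\Hopf$ is equivalent to the category of formal $\GG$-groups}\label{equivalence}

\subsection{The structure theorem}
For a cocommutative coalgebra $C$ put $\Gamma(C)=\Gl(C\ot R)$. This is the union of the sets $\Gamma(C')=X(C'^*)$, over the finite-dimensional subcoalgebras $C'$, and $\Gamma(C\ot D)=\Gamma(C)\times\Gamma(D)$. The first part of Lemma \ref{points} therefore has the following consequence.

\begin{lemma}\label{span}
A linear map $f\colon C\to V$ is zero if $f\ot1$ vanishes on $\Gamma(C)$. In particular, subcoalgebras $C',C''$ satisfy $C'\subset C''$ if and only if $\Gamma(C')\subset\Gamma(C'')$. \qed
\end{lemma}

If $H$ is in $\Hopf$, then $\Gamma(H)$ is a formal $\GG$-group by Example \ref{units}. The next lemma says that $H$ is its equivariant group algebra.

\begin{lemma}\label{universal}
For any associative $K$-algebra $E$, the assignment $f\mapsto f\ot1$ is a bijection from algebra maps $H\to E$ to equivariant homomorphisms $\Gamma(H)\to(E\ot R)^\times$.
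\end{lemma}

\begin{proof}
If $B$ is finite and $u\in(E\ot B)^\times$, the map $\varphi\mapsto(1\ot\varphi)u$ is affine, by the computation of Example \ref{units}. We claim that, conversely, each equivariant affine map $q\colon X(B)\to(E\ot R)^\times$ has this form for a unique $u\in E\ot B$. Uniqueness follows from Lemma \ref{points}.

For existence we may assume that $B$ is local and that $B\subset B\ltimes B^*\subset R$. Let $u$ be the value of $q$ at the inclusion. Choose a Frobenius algebra $A\subset R$ containing $B\ltimes B^*$, with $u\in(E\ot A)^\times$. The affine maps $\varphi\mapsto q(\varphi|_B)$ and $\varphi\mapsto(1\ot\varphi)u$ on $X(A)$ agree on embeddings by (R2), hence everywhere by Lemma \ref{extend}(i). So $(1\ot\varphi)u$ depends only on $\varphi|_B$. By Lemma \ref{points} the two images of $u$ in $E\ot(A\ot_BA)$ are equal. Since $B\to A$ splits, $u$ lies in $E\ot B$ and $X(A)\to X(B)$ is surjective. The claim follows.

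Now let $h\colon\Gamma(H)\to(E\ot R)^\times$ be an equivariant homomorphism, and $C\subset H$ a finite-dimensional subcoalgebra. The inclusion $X(C^*)\to\Gamma(H)$ is given by the canonical grouplike element of $H\ot C^*$, so it is affine. Its composite with $h$ is then given by a unique element of $E\ot C^*=\Hom_K(C,E)$. These linear maps fit together to a unique linear $f\colon H\to E$ with $h=f\ot1$ on $\Gamma(H)$. Clearly $f(1)=1$, and $f$ is multiplicative by Lemma \ref{span} applied to $H\ot H$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be any field, $R$ a Frobenius closure of $K$, and $\GG=\Aut_K(R)$. The functor $H\mapsto\Gamma(H)=\Gl(H\ot R)$ is an equivalence between $\Hopf$ and the category of formal $\GG$-groups.
\end{theorem}

\begin{proof}
By Lemma \ref{universal}, an equivariant homomorphism $\Gamma(H)\to\Gamma(H')$ comes from a unique algebra map $f\colon H\to H'$. Since $f\ot1$ sends grouplike elements to grouplike elements, $f$ is a coalgebra map by Lemma \ref{span}. So $\Gamma$ is fully faithful.

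Let $N$ be a formal $\GG$-group. By Theorems \ref{lex} and \ref{GG} there is $H$ in $\Hopf$ with $\Gl(H\ot-)\cong F$. By (R1), $\Gamma(H)$ is the directed colimit of the groups $F(A)$, over the Frobenius subalgebras $A\subset R$. Evaluation at the inclusions $\iota_A\colon A\to R$ gives a homomorphism $\Gamma(H)\to N$. It is surjective by Lemma \ref{extend}(ii), and injective by (R2) and Lemma \ref{extend}(i). An element $\sigma\in\GG$ acts on the colimit through the maps $F(A)\to F(\sigma A)$. The image of $q\in F(A)$ takes the value $q(\sigma\iota_A)=\sigma q(\iota_A)$ at $\iota_{\sigma A}$, so the isomorphism is equivariant.
\end{proof}

\begin{example}\label{examples}
\begin{enumerate}
\item As $R$ is local, $\Gamma(K[G])=G$, with the trivial action.
\item In characteristic zero, $\Gamma(U(\mathfrak g)\rtimes K[G])=\exp(\mathfrak g\ot\mm)\rtimes G$.
\item If $H$ is dual to the coordinate ring of a finite group scheme $G$, reduced or not, then $\Gamma(H)=G(R)$.
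\item Condition \eqref{star} is stronger than continuity. In the free abelian group on the set $R$, every element is fixed by the pointwise stabilizer of a finite set. But for $0\ne x\in\mm$ the basis element $[x]$ has no support, since the maps $d,e$ constructed by Lemma \ref{translate} do not vanish at $x$.
\end{enumerate}
\end{example}

\subsection{Hopf subalgebras and stable subgroups}
A Hopf algebra $H$ in $\Hopf$ is an internal group in cocommutative coalgebras. So for Hopf subalgebras $A_1,\dots,A_n$, a group word $w$ in $n$ letters defines a coalgebra map $A_1\ot\dots\ot A_n\to H$. Let $w(A_1,\dots,A_n)$ be the Hopf subalgebra generated by its image. For instance, the commutator $[A,B]$ is generated by the elements $S(a_1)S(b_1)a_2b_2$, in Sweedler notation.

\begin{theorem}\label{galois}
Let $H$ be in $\Hopf$.
\begin{enumerate}[\rm(i)]
\item The map $A\mapsto\Gamma(A)$ is an isomorphism from the lattice of Hopf subalgebras of $H$ onto the lattice of all $\GG$-stable subgroups of $\Gamma(H)$.
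\item It is compatible with direct and inverse images. A morphism $f$ is injective, or surjective, if and only if $\Gamma(f)$ is.
\item The group $\Gamma(w(A_1,\dots,A_n))$ is generated, as an abstract group, by the elements $w(\gamma_1,\dots,\gamma_n)$ with $\gamma_i\in\Gamma(A_i)$. In particular $\Gamma([A,B])=[\Gamma(A),\Gamma(B)]$, and $A$ is normal if and only if $\Gamma(A)$ is.
\item The Hopf algebra $H$ is finite-dimensional if and only if $\Gamma(H)=YY^{-1}$ for a finite union $Y$ of $\GG$-orbits.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is injective, so is $\Gamma(f)$. Suppose conversely that $\Gamma(f)$ is injective. Let $C$ be a finite-dimensional subcoalgebra of the domain, and put $D=C^*$ and $B=f(C)^*\subset D$. As $X(D)\to X(B)$ is injective, the two maps $D\to D\ot_BD$ agree at all points, and so are equal. Thus $B\to D$ is a finite epimorphism of commutative rings, hence surjective. So $f$ is injective on $C$.

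(i) A stable subgroup of $\Gamma(H)$ is formal. By Theorem \ref{main} its inclusion comes from a morphism $A\to H$, which is injective by the above. Lemma \ref{span} shows that the order is preserved and reflected.

(ii) For $f\colon H\to H'$, the image of $\Gamma(f)$ is $\Gamma(A)$ for a Hopf subalgebra $A\subset H'$. Lemma \ref{span}, applied to $H\to H'/A$, gives $f(H)\subset A$. Since also $\Gamma(A)\subset\Gamma(f(H))$, we have $A=f(H)$. This settles direct images and surjectivity. Inverse images are right adjoint to direct images, so they correspond as well.

(iii) The subgroup in question is stable. By Lemma \ref{span}, it is contained in $\Gamma(A)$ if and only if $w(A_1,\dots,A_n)\subset A$. Now use (i). For normality take the word $xyx^{-1}$.

(iv) A finite union of orbits lies in $\Gamma(C)$ for a finite-dimensional subcoalgebra $C$. So $\Gamma(H)=YY^{-1}$ implies $H=C\,S(C)$.

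Conversely, let $H$ be finite-dimensional. The local factors of $H^*$ are Frobenius \cite{LS}. So the set $Y$ of points of $H^*$ which are injective on some local factor is a finite union of orbits. Let $\gamma\in\Gl(H\ot A)$, with $A\subset R$ Frobenius. Embed a local factor $D$ of $A\ot H^*$ in $R$ over $A$, and let $\eta\colon H^*\to D$ be the canonical map. Left translation by $\gamma$ is an automorphism of $A\ot H^*$, so both $\eta$ and $\gamma\eta$ are flat maps $H^*\to D$. Hence both lie in $Y$, and $\gamma\in YY^{-1}$.
\end{proof}

Consider a family of groups, homomorphisms and subgroups. Form new subgroups from the given ones, the trivial ones and the whole groups, by taking intersections, joins, direct and inverse images, the operations $w(-,\dots,-)$, centralizers and normalizers. A \emph{universal statement} asserts that a Boolean combination, possibly infinite, of inclusions between such subgroups holds for every family of the given shape. Such a statement also makes sense in $\Hopf$. There the centralizer of $A$ is the largest Hopf subalgebra $B$ with $[B,A]=K$, and its normalizer is the largest one with $[B,A]\subset A$.

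\begin{corollary}\label{transfer}
Over any field $K$, a universal statement holds in $\Hopf$ if and only if it holds for groups.
\end{corollary}

\begin{proof}
Each operation takes stable subgroups to stable subgroups, so by Theorem \ref{galois} it commutes with $\Gamma$. Hence $\Gamma$ turns a counterexample in $\Hopf$ into one among groups. By Example \ref{examples}(1), group algebras turn a counterexample among groups into one in $\Hopf$.
\end{proof}

\begin{example}
The following hold for Hopf subalgebras of any cocommutative Hopf algebra, with no assumption of normality or finiteness beyond those stated.
\begin{enumerate}
\item If $[[A,B],C]=[[B,C],A]=K$, then $[[C,A],B]=K$. The corresponding statement fails in the semi-abelian category of non-associative rings.
\item If the left-normed commutator $[A,B,\dots,B]$ with $m$ copies of $B$ is $K$, then $A$ commutes with the term of index $1+m(m-1)/2$ of the lower central series of $B$. For groups this is due to P.~Hall \cite{Hall}.
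\item Finitely many soluble subnormal Hopf subalgebras generate a soluble Hopf subalgebra. For groups this is a theorem of S.~E.~Stonehewer \cite{Stonehewer}.
\end{enumerate}
\end{example}

\section{The inertia torsion theory in the category $\Hopf$}\label{torsion}

We first obtain a new proof of the main theorem of \cite{GKV,GSV}.

\begin{corollary}
For any field $K$, the category $\Hopf$ is semi-abelian.
\end{corollary}

\begin{proof}
Formal $\GG$-groups are closed under finite products, subobjects and quotients among all $\GG$-groups. Binary coproducts in $\Hopf$ are given by free products of algebras.
\end{proof}

Let $\mathbf T$ be the full subcategory of Hopf algebras which are irreducible as coalgebras. Let $\mathbf F$ consist of those $H$ for which $H\ot L$ is a group Hopf algebra. For a $\GG$-group $N$, let $[\II,N]$ be the stable normal subgroup generated by the elements $\gamma^{-1}\sigma(\gamma)$, with $\sigma\in\II$. The following theorem identifies the classical connected-\'etale sequence \cite{Gabriel} with the passage to the coinvariants of inertia.

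\begin{theorem}
A Hopf algebra $H$ lies in $\mathbf T$ if and only if $[\II,\Gamma(H)]=\Gamma(H)$, and in $\mathbf F$ if and only if $[\II,\Gamma(H)]=1$. The pair $(\mathbf T,\mathbf F)$ is a hereditary torsion theory in $\Hopf$, and the torsion part of $H$ corresponds to $[\II,\Gamma(H)]$.
\end{theorem}

\begin{proof}
Let $H^1$ be the irreducible component of $1$ in $H$, and $C$ a finite-dimensional subcoalgebra containing $1$. A point of $C^*$ is congruent to $1$ modulo $\mm$ exactly when it factors through the local factor $(C\cap H^1)^*$. So $\Gamma(H^1)$ is the kernel of reduction modulo $\mm$. Since $R/\mm$ is purely inseparable over $L$, the group $\II$ acts trivially on it. Hence $[\II,\Gamma(H)]\subset\Gamma(H^1)$.

Write $\Gamma(H^1)/[\II,\Gamma(H^1)]=\Gamma(Q)$. The Hopf algebra $Q$ is a quotient of $H^1$, so it is irreducible. If $Q\ne K$, it has a primitive element $x\ne0$. By (C2) and (C3), some $\sigma\in\II$ moves an element $\varepsilon\in R$ with $\varepsilon^2=0$. It then moves $1+x\ot\varepsilon\in\Gamma(Q)$, which is impossible. So $Q=K$, and
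\[
\Gamma(H^1)=[\II,\Gamma(H^1)]=[\II,\Gamma(H)].
\]
This characterizes $\mathbf T$.

If $H\ot L=L[G]$, then $\Gamma(H)=G$ is fixed by $\II$. Conversely, suppose that $\II$ acts trivially on $G=\Gamma(H)$. The proof of (R2), with $\varphi=\psi$, shows that the pointwise stabilizer of a Frobenius subalgebra has open image in $\Gal(L/K)$. So this Galois group acts continuously on $G$. Galois descent gives a $K$-form $H'$ of $L[G]$ with $\Gamma(H')\cong G$, and $H\cong H'$ by Theorem \ref{main}.

An equivariant homomorphism to a group with trivial $\II$-action kills $[\II,N]$, and $\II$ acts trivially on $N/[\II,N]$. This gives the two axioms of a torsion theory. It is hereditary because Hopf subalgebras of irreducible Hopf algebras are irreducible.
\end{proof}

When $K$ is algebraically closed of characteristic zero, this is the torsion theory of \cite{GKV} formed by enveloping algebras and group algebras.

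A \emph{split extension classifier} of an object $H$ is an object $[H]$ representing the functor which sends $B$ to the set of isomorphism classes of split extensions of $B$ with kernel $H$ \cite{BJK}. In $\Hopf$ it was described in characteristic zero in \cite{GKV2}, and shown to exist in general in \cite{GSV}.

\begin{corollary}
Over any field $K$, the split extension classifier $[H]$ corresponds under $\Gamma$ to the group of those units of $\End_K(H)\ot R$ which act on $H\ot R$ as automorphisms of Hopf $R$-algebras.
\end{corollary}

\begin{proof}
This group is formal by Example \ref{units}, so it has the form $\Gamma([H])$. Split extensions of $B$ with kernel $H$ correspond to $B$-module Hopf algebra structures on $H$ \cite{Molnar}. By Lemma \ref{universal}, the $B$-module structures on $H$ correspond to the equivariant homomorphisms $\Gamma(B)\to(\End_K(H)\ot R)^\times$. The remaining axioms are
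\begin{gather*}
b\cdot(xy)=(b_1\cdot x)(b_2\cdot y),\qquad b\cdot1=\epsilon(b)1,\\
\Delta(b\cdot x)=b_1\cdot x_1\ot b_2\cdot x_2,\qquad\epsilon(b\cdot x)=\epsilon(b)\epsilon(x).
\end{gather*}
They are linear in $b$, so by Lemma \ref{span} they can be tested on $\Gamma(B)$. There they say that $\Gamma(B)$ acts by Hopf automorphisms. By Theorem \ref{main}, such actions correspond naturally to morphisms $B\to[H]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} H.~Ananthnarayan, L.~L.~Avramov, W.~F.~Moore, Connected sums of Gorenstein local rings, J. Reine Angew. Math. 667 (2012), 149--176.

\bibitem{Battiston} G.~Battiston, A theory of Galois descent for finite inseparable extensions, arXiv:1509.05175.

\bibitem{BJK} F.~Borceux, G.~Janelidze, G.~M.~Kelly, Internal object actions, Comment. Math. Univ. Carolin. 46 (2005), 235--255.

\bibitem{BG} D.~Bourn, M.~Gran, Torsion theories in homological categories, J. Algebra 305 (2006), 18--47.

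\bibitem{Demazure} M.~Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

\bibitem{Forsman} D.~Forsman, On the semi-abelianness of affine group schemes, arXiv:2602.21060.

\bibitem{Fraisse} R.~Fra\"iss\'e, Sur l'extension aux relations de quelques propri\'et\'es des ordres, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 363--388.

\bibitem{Gabriel} P.~Gabriel, \'Etude infinit\'esimale des sch\'emas en groupes: groupes formels, SGA 3, Expos\'e VII$_B$, Lecture Notes in Math. 151, Springer, 1970.

\bibitem{GKV} M.~Gran, G.~Kadjo, J.~Vercruysse, A torsion theory in the category of cocommutative Hopf algebras, Appl. Categ. Structures 24 (2016), 269--282.

\bibitem{GKV2} M.~Gran, G.~Kadjo, J.~Vercruysse, Split extension classifiers in the category of cocommutative Hopf algebras, arXiv:1702.05595.

\bibitem{GSV} M.~Gran, F.~Sterck, J.~Vercruysse, A semi-abelian extension of a theorem by Takeuchi, J. Pure Appl. Algebra 223 (2019), 4171--4190.

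\bibitem{Hall} P.~Hall, Some sufficient conditions for a group to be nilpotent, Illinois J. Math. 2 (1958), 787--801.

\bibitem{HNN} G.~Higman, B.~H.~Neumann, H.~Neumann, Embedding theorems for groups, J. London Math. Soc. 24 (1949), 247--254.

\bibitem{JMT} G.~Janelidze, L.~M\'arki, W.~Tholen, Semi-abelian categories, J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{JR} U.~Jannsen, M.~Rovinsky, Smooth representations and sheaves, arXiv:0707.3914.

\bibitem{KM} C.~Kothari, J.~Mundinger, Cartier--Dieudonn\'e theory of connected group schemes, arXiv:2609.30586.

\bibitem{LS} R.~G.~Larson, M.~E.~Sweedler, An associative orthogonal bilinear form for Hopf algebras, Amer. J. Math. 91 (1969), 75--94.

\bibitem{MM} J.~W.~Milnor, J.~C.~Moore, On the structure of Hopf algebras, Ann. of Math. 81 (1965), 211--264.

\bibitem{Molnar} R.~K.~Molnar, Semi-direct products of Hopf algebras, J. Algebra 47 (1977), 29--51.

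\bibitem{Newman} K.~Newman, A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras, J. Algebra 36 (1975), 1--15.

\bibitem{NS} O.~Ngaha Ngaha, F.~Sterck, The Zassenhaus lemma in star-regular categories, arXiv:1811.05876.

\bibitem{Rovinsky} M.~Rovinsky, Motives and admissible representations of automorphism groups of fields, Math. Z. 249 (2005), 163--221.

\bibitem{Schlessinger} M.~Schlessinger, Functors of Artin rings, Trans. Amer. Math. Soc. 130 (1968), 208--222.

\bibitem{Schoutens} H.~Schoutens, Existentially closed models of the theory of Artinian local rings, J. Symbolic Logic 64 (1999), 825--845.

\bibitem{Sciandra} A.~Sciandra, Commutators and crossed modules of color Hopf algebras, arXiv:2312.00156.

\bibitem{SZ} A.~Sciandra, Z.~Zuo, On the semi-abelianness of cocommutative Hopf monoids, arXiv:2603.22200.

\bibitem{Serre} J.-P.~Serre, \emph{Trees}, Springer, 1980.

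\bibitem{Stonehewer} S.~E.~Stonehewer, The join of finitely many subnormal subgroups, Bull. London Math. Soc. 2 (1970), 77--82.

\bibitem{Sweedler} M.~E.~Sweedler, \emph{Hopf algebras}, Benjamin, 1969.

\end{thebibliography}

\end{document}
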